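\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\tra}{{}^t}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calR}{\mathcal R}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\al}{\underline{\alpha}}
\newcommand{\be}{\underline{\beta}}
\newcommand{\ga}{\underline{\gamma}}
\newcommand{\xs}{\underline{x}}
\newcommand{\js}{\underline{j}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Dep}{\operatorname{Dep}}

\begin{document}

\title{A decision procedure for values of $E$-functions}
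\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algebraic relations between values of given $E$-functions at one algebraic point can be computed, by a theorem of Fischler and Rivoal. We prove that the whole first-order theory of these values is decidable. A statement may involve polynomial equations between values at any number of unknown algebraic points, unknown complex coefficients, and any alternation of quantifiers over $\Qbar$ and over $\C$. We give an algorithm which

$(1)$ decides whether such a statement is true;

$(2)$ if some algebraic unknowns are left free, computes the set of solutions, which is always constructible;

$(3)$ if complex parameters are also left free, bounds the complexity of this set independently of their values.

We then determine how far the language can be enlarged. Algebraic dependence, with no bound on the degree, can be added if and only if $e^z$ is not a rational expression in $z$ and the rescaled functions. Complex conjugation of the values can never be added, unless all the functions are polynomials.

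The proof uses theorems of Andr\'e and Beukers to express the vanishing of a value by a linear system whose size does not depend on the points. Complex quantifiers are removed by linear algebra and a counting argument.
\end{abstract}

\section{Introduction}

Throughout, $\Qbar$ is the field of algebraic numbers in $\C$. An $E$-function is a series $F(z)=\sum_{n\ge0}a_nz^n/n!$ with algebraic coefficients such that, for some $C>0$:
\begin{enumerate}
\item[$(i)$] a non-zero operator in $\Qbar(z)[\frac d{dz}]$ annihilates $F$;
\item[$(ii)$] all conjugates of $a_n$ have modulus at most $C^{n+1}$;
\item[$(iii)$] $a_0,\ldots,a_n$ have a positive common denominator at most $C^{n+1}$.
\end{enumerate}
These functions are entire. They form a ring, stable under derivation and under $z\mapsto\alpha z$ for $\alpha\in\Qbar$. As the input of an algorithm, an $E$-function is given by a differential equation and enough Taylor coefficients to determine the others, as in \cite{AR,FR}.

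Relations between their values are governed by the following result. The first assertion is due to Siegel and Shidlovskii \cite{Sh}, the second one to Beukers \cite{Be}. See \cite{AF2} for a recent account.

\begin{theo}[Siegel, Shidlovskii, Beukers]\label{thSSB}
Let $Y$ be a vector of $N$ $E$-functions with $Y'=AY$, where $A\in M_N(\Qbar(z))$, and let $\alpha\in\Qbar^*$ not be a pole of $A$. Then the extensions $\Qbar(Y(\alpha))/\Qbar$ and $\Qbar(z,Y(z))/\Qbar(z)$ have the same transcendence degree. Moreover, if $P\in\Qbar[\underline X]$ vanishes at $Y(\alpha)$, then $P=Q(\alpha,\underline X)$ for some $Q\in\Qbar[z,\underline X]$ such that $Q(z,Y(z))=0$.
\end{theo}

Adamczewski and Rivoal \cite{AR} used it to compute the algebraic points at which an $E$-function takes an algebraic value, and their algorithm was made practical in \cite{BRS}. Several functions were dealt with in \cite{FR}.

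\begin{theo}[Fischler-Rivoal]\label{thFR}
Given $E$-functions $F_1,\ldots,F_p$ and $\alpha\in\Qbar$, one can compute the ideal of algebraic relations between $F_1(\alpha),\ldots,F_p(\alpha)$. If the functions are algebraically independent over $\Qbar(z)$, one can also compute the finitely many $\alpha\in\Qbar$ for which this ideal is non-zero.
\end{theo}

In these algorithms at most one point is unknown, and the coefficients of the relations are algebraic. They do not answer questions such as the following.
\begin{itemize}
\item Which algebraic triples satisfy $F_1(\alpha)+F_2(\beta)=F_3(\gamma)$?
\item Is every element of $F_1(\Qbar)$ the product of an element of $F_2(\Qbar)$ by one of $F_3(\Qbar)$?
\item Does some complex conic pass through ten points $(\alpha,F_1(\alpha))$ with $\alpha\in\Qbar$?
\end{itemize}
The purpose of this paper is to give one algorithm for all questions of this kind.

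We use two sorts of variables: \emph{algebraic} ones $\alpha,\beta,\ldots$, ranging over $\Qbar$, and \emph{complex} ones $x,y,\ldots$, ranging over $\C$. Tuples are underlined. An \emph{$E$-equation} is an equation
\begin{equation}\label{eqE}
P\big(x_1,\ldots,x_m,\ \alpha_1,\ldots,\alpha_n,\ (F_i(\alpha_j))_{i\le p,\,j\le n}\big)=0,
\end{equation}
where $P$ is a polynomial with algebraic coefficients. An \emph{$E$-formula} is built from finitely many $E$-equations by means of ``and'', ``or'', ``not'', and of quantifiers $\exists,\forall$ on variables of either sort. Terms like $F_1(\alpha+\beta^2)$, or conditions like ``$F_1(\alpha)$ is algebraic'', are obtained with auxiliary variables. A subset of $\Qbar^n$ is \emph{constructible of complexity at most $C$} if it is defined by a Boolean combination of at most $C$ polynomial equations of degree at most $C$ over $\Qbar$.

\begin{theo}\label{thmain}
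There is an algorithm which takes as inputs $E$-functions $F_1,\ldots,F_p$ and an $E$-formula $\varphi$, and does the following.
\begin{enumerate}
\item[$(i)$] If $\varphi$ has no free variable, it decides whether $\varphi$ is true.
\item[$(ii)$] If the free variables of $\varphi$ are $\alpha_1,\ldots,\alpha_n$, then the set of $\al\in\Qbar^n$ which satisfy $\varphi$ is constructible, and the algorithm computes it.
\item[$(iii)$] If the free variables of $\varphi$ are $\alpha_1,\ldots,\alpha_n,x_1,\ldots,x_m$, it computes an integer $C$ such that, for every $\xs\in\C^m$, the set of $\al\in\Qbar^n$ which satisfy $\varphi(\al,\xs)$ is constructible of complexity at most $C$.
\end{enumerate}
\end{theo}

The algorithm computes no differential Galois group and no minimal differential equation. Part $(iii)$ contains a uniform statement of Mordell-Lang type, in which the coefficients are arbitrary complex numbers.

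\begin{coro}\label{corML}
Given $F_1,\ldots,F_p$, $n$ and $d$, one can compute an integer $C$ with the following property. Let $V\subset\C^{n+np}$ be defined by complex polynomials of degree at most $d$. Then
$$
\big\{\al\in\Qbar^n:\ \big(\al,(F_i(\alpha_j))_{i,j}\big)\in V\big\}
$$
is Zariski closed in $\Qbar^n$, and the degrees of its irreducible components add up to at most~$C$.
\end{coro}

One may also impose certain arithmetic conditions on the points.

\begin{coro}\label{corpred}
Part $(i)$ of Theorem \ref{thmain} remains true if formulas may contain the condition ``$\alpha$ is a non-negative real number'' on algebraic variables. It also remains true if they may contain, instead, the condition ``$\alpha$ is an algebraic integer''.
\end{coro}

An $E$-formula can say that some values satisfy a relation of degree at most $D$, for a given $D$. Algebraic dependence, as it occurs in Theorem \ref{thFR}, comes with no bound on the degree. To discuss it, assume that $Y=\tra(F_1,\ldots,F_p)$ satisfies $Y'=AY$ with $A\in M_p(\Qbar(z))$; this can always be achieved by adjoining derivatives. Consider the field
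$$
\calK=\Qbar(z)\big(F_i(\alpha z):\ 1\le i\le p,\ \alpha\in\Qbar\big).
$$
An \emph{expression of degree at most $d$} is a quotient of two polynomials of degree at most $d$, with algebraic coefficients, in the $\alpha_j$ and the $F_i(\alpha_j)$. Given expressions $R_1,\ldots,R_m$, let $\Dep(R_1,\ldots,R_m)$ mean that their denominators do not vanish and that their values are algebraically dependent over $\Qbar$.

\begin{theo}\label{thdep}
Allow the conditions $\Dep(R_1,\ldots,R_m)$ in $E$-formulas.
\begin{enumerate}
\item[$(i)$] If $e^z\notin\calK$, then Theorem \ref{thmain} remains true. In fact, if $m$ expressions of degree at most $d$, where $d\ge1$, take algebraically dependent values at some $\al\in\Qbar^n$, then these values satisfy a non-trivial relation over $\Qbar$ of degree at most $(mdn^2p^2)^{m-1}$.
\item[$(ii)$] If $e^z\in\calK$, then no algorithm decides the truth of these formulas.
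\end{enumerate}
\end{theo}

For instance, the vector $\tra(J_0,J_0')$ formed with the Bessel function falls under $(i)$. Our last result shows that inequalities, which Corollary \ref{corpred} allows between the points, cannot be allowed between the values.

\begin{theo}\label{thconj}
Assume that $F_1$ is not a polynomial. If the condition $y=\overline x$ on complex variables is allowed in $E$-formulas, then no algorithm decides their truth.
\end{theo}

Several ingredients come from earlier work. Adamczewski and Faverjon \cite{AF} showed that every relation between values of $E$-functions is a specialization of a differential relation. Proposition \ref{propcert} below bounds the size of such a relation in terms of data that do not change when the points move. The bound is obtained from Wronskians, as in the estimates of Bertrand and Beukers \cite{BB}. The elimination of complex quantifiers is an effective form of arguments from the model theory of small predicates \cite{CZ}; pairs such as $(\Qbar,\exp(\Qbar))$ are studied from this point of view in \cite{DG}. In Theorem \ref{thdep} we use the fact that groups generated by unipotent elements have bounded degree, which also underlies Hrushovski's algorithm \cite{Hr}. A different result on values at several points is Delaygue's linear independence theorem \cite{De}.

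\bigskip

In \S\ref{secfacts} we gather the facts we need on differential equations of $E$-functions. In \S\ref{seccert} we solve one $E$-equation without complex variables, and in \S\ref{secelim} we eliminate complex quantifiers. Theorem \ref{thmain} and its corollaries are deduced in \S\ref{secend}. Theorems \ref{thdep} and \ref{thconj} are proved in \S\S\ref{secdep} and \ref{secconj}, and \S\ref{secex} contains examples.

\bigskip

Let us say what is not achieved here. The only Diophantine inputs are the theorems of Siegel-Shidlovskii, Andr\'e and Beukers, and no individual number is newly proved to be transcendental. We obtain nothing on transcendental points, nor on irrationality exponents. In part $(iii)$ of Theorem \ref{thmain}, the set attached to a specific parameter such as $x=\pi$ is bounded, but it is not computed.

\section{Differential equations of $E$-functions: standard facts}\label{secfacts}

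We write $\partial=\frac d{dz}$, and refer to \cite[Chapters 1--3]{PS} for differential algebra. Consider the rings of formal expressions
$$
\calR_0=\bigcup_{q\ge1}\C[[z^{1/q}]][\log z],\qquad
\calR_\infty=\bigoplus_{\lambda\in\Qbar}e^{\lambda z}\bigcup_{q\ge1}\C[[z^{-1/q}]][\log z].
$$
They are integral domains, and their fraction fields $K_0$ and $K_\infty$ are differential extensions of $\C(z)$ with field of constants $\C$. For $a\in\Q$, the derivation maps $z^a\calR_0$ into $z^{a-1}\calR_0$, and $z^a\calR_\infty$ into itself.

Let $r\ge1$ and $E\ge0$ be integers. We say that an $E$-function $f$ is \emph{of type $(r,E)$} if it is annihilated by a non-zero $L\in\C(z)[\partial]$, of order $s\le r$, which has $s$ linearly independent solutions in $z^{-E}\calR_0$ and also $s$ linearly independent solutions in $z^E\calR_\infty$.

For $f\ne0$, let $L_f$ be the monic operator of least order which annihilates $f$. It is the same over $\Qbar(z)$ and over $\C(z)$. If an operator has a full set of solutions in $K_0$ or $K_\infty$, so does each of its right factors. Hence one may always take $L=L_f$ in the definition of the type.

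We shall use the following results.
\begin{enumerate}
\item[(A)] (Andr\'e \cite[\S4]{An}.) Every $E$-function $f\neq0$ is of type $(r,E)$ for some $r$ and $E$. All solutions of $L_f$ are holomorphic on the universal cover of $\C^*$.
\item[(B1)] (Beukers \cite[Theorem 2.5]{Be}.) If an $E$-function $f\ne0$ vanishes at $\xi\in\Qbar^*$, then all solutions of $L_f$ vanish at $\xi$. In particular $\xi$ is a singularity of $L_f$, so $f$ has only finitely many algebraic zeros.
\item[(B2)] (Beukers \cite[Theorem 1.5]{Be}.) Let $Y$ be a vector of $N$ $E$-functions, linearly independent over $\Qbar(z)$, with $Y'=AY$ and $A\in M_N(\Qbar(z))$. Then $Y=Mg$, where $M\in M_N(\Qbar[z])$ and $g$ is a vector of $E$-functions such that $g'=Bg$ with $B\in M_N(\Qbar[z,1/z])$.
\end{enumerate}

\begin{lem}\label{lemtype}
$(a)$ Given an $E$-function $f$, one can compute $r$ and $E$ such that $f$ is of type $(r,E)$.

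$(b)$ Let $f$ and $g$ be of types $(r,E)$ and $(r',E')$. Then $f+g$ is of type $(r+r',\max(E,E'))$ and $fg$ is of type $(rr',E+E')$. For all $c,\alpha\in\Qbar$, the function $cf(\alpha z)$ is of type $(r,E)$.

$(c)$ If $f$ is of type $(r,E)$, and $M\in\Qbar[z][\partial]$ has order and degree at most $B$, then $Mf$ is of type $(r,E+B)$.
\end{lem}

\begin{proof}
$(a)$ We may assume $f\neq0$. Let $L\in\Qbar[z][\partial]$ be the given operator, and $r$ its order. By (A), $L_f$ has bases of solutions in $\calR_0[1/z]$ and in $\calR_\infty[z]$. These are solutions of $L$, and it is enough to bound their extreme exponents. Write
$$
L=\sum_iz^iq_i(z\partial)=\sum_iz^i\chi_i(\partial)
$$
with polynomials $q_i$ and $\chi_i$. The least exponent of $z$ in a solution lying in $\calR_0[1/z]$ is a root of the first non-zero $q_i$. Each component $e^{\lambda z}u$ of a solution lying in $\calR_\infty[z]$ is itself a solution. If $u\ne0$, then $\lambda$ is a root of the last non-zero $\chi_i$, and the greatest exponent in $u$ is a root of the last non-zero polynomial $q_i$ attached to $e^{-\lambda z}Le^{\lambda z}$. These roots are finite in number and computable. We take for $E$ an upper bound for their moduli.

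$(b)$, $(c)$ Let $L$ and $L'$ be operators as in the definition of the type. The solutions of their least common left multiple, and of their symmetric product, are spanned respectively by the sums and by the products of solutions of $L$ and $L'$. There is also an operator, of order at most that of $L$, whose solutions are the $My$ with $Ly=0$. These descriptions are valid in $K_0$ and in $K_\infty$, which gives the types of $f+g$, $fg$ and $Mf$. If $\alpha\ne0$, a choice of $\log\alpha$ extends $z\mapsto\alpha z$ to automorphisms of the rings $\calR_0$ and $\calR_\infty$. If $\alpha=0$, then $cf(\alpha z)$ is constant, hence of type $(1,0)$.
\end{proof}

The next lemma will be used in \S\S\ref{seccert} and \ref{secdep}.

\begin{lem}\label{lemexp}
Let $u\ne0$ be meromorphic on the universal cover of $\C^*$, with $h=u'/u\in\C(z^{1/q})$. Assume that, for some embeddings of $\C(z^{1/q})$ over $\C(z)$, the equation $y'=hy$ has a non-zero solution in $K_0$ and one in $K_\infty$. Then $u=e^{\lambda z}z^a\rho(z^{1/q})$ with $\lambda\in\Qbar$, $a\in\Q$ and $\rho$ a rational function.
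\end{lem}

\begin{proof}
Write the solution in $K_\infty$ as $y_1/y_2$, where $y_1$ and $y_2$ are linear combinations of monomials $e^{\lambda z}(\log z)^k$ whose coefficients are Puiseux series in $1/z$. Choose a total ordering of the additive group $\Qbar$, and order these monomials lexicographically in $(\lambda,k)$. In the identity $y_1'y_2-y_1y_2'=hy_1y_2$, consider the coefficient of the product of the leading monomials of $y_1$ and $y_2$. It gives $h=\lambda+c_\infty'/c_\infty$ with $\lambda\in\Qbar$ and $c_\infty$ a Puiseux series in $1/z$. The same argument in $K_0$ gives $h=c_0'/c_0$ with $c_0$ a Puiseux series in $z$.

Therefore, in the variable $t=z^{1/q}$, the rational differential form $(h-\lambda)dz$ has at most simple poles at $0$ and $\infty$, with rational residues. Its other poles are simple with integer residues, because $u$ is meromorphic. The lemma follows by integration.
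\end{proof}

\section{Equations without complex variables}\label{seccert}

In this section we show that the vanishing of $f(1)$ can be read off from a number of Taylor coefficients of $f$ which depends only on the type of $f$.

Let $f\ne0$ be an $E$-function of type $(r,E)$. Let $s\le r$ be the order of $L_f$, and $y_1,\ldots,y_s$ a basis of its solutions near $z=1$. For $\js=(j_1,\ldots,j_s)\in\N^s$, put
$$
W_{\js}=\det\big(y_i^{(j_k)}\big)_{1\le i,k\le s},\qquad|\js|=j_1+\cdots+j_s.
$$
We denote by $W\ne0$ the ordinary Wronskian, which corresponds to $\js=(0,\ldots,s-1)$.

\begin{lem}\label{lemW}
There exist $\lambda\in\Qbar$ and $a\in\Q$ such that, for every $\js$, the function $e^{-\lambda z}W_{\js}$ is a linear combination over $\C$ of powers $z^\gamma$ with $\gamma\in a+\Z$ and
$$
\ord_0f-sE-|\js|\le\gamma\le sE.
$$
Consequently
\begin{equation}\label{eqord}
\ord_0f+\ord_1W\le2sE+\frac{s(s-1)}2.
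\end{equation}
\end{lem}

\begin{proof}
Reduction of derivatives modulo $L_f$ gives $W'=hW$ and $W_{\js}=c_{\js}W$, with rational functions $h$ and $c_{\js}$ that depend only on $L_f$ and $\js$. The same identities hold for the determinants $W^0_{\js}$ formed with a basis of solutions in $z^{-E}\calR_0$, and for the determinants $W^\infty_{\js}$ formed with a basis in $z^E\calR_\infty$. We include the Taylor series of $f$ in the first of these bases. Then
\begin{equation}\label{eqformal}
W^0_{\js}\in z^{\ord_0f-sE-|\js|}\calR_0,\qquad W^\infty_{\js}\in z^{sE}\calR_\infty.
\end{equation}

By (A) and Lemma \ref{lemexp}, $W=e^{\lambda z}z^a\rho(z)$ with $\rho$ rational. By (A) again, the rational function $\rho c_{\js}$ has no pole in $\C^*$, so it is a Laurent polynomial. Since the constants of $K_0$ and $K_\infty$ are the complex numbers, $W^0_{\js}$ and $W^\infty_{\js}$ are obtained from $e^{\lambda z}z^a\rho c_{\js}$ by multiplication by non-zero constants. As $e^{\lambda z}$ is a unit of $\calR_0$, the bounds on $\gamma$ follow from \eqref{eqformal}.

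In particular, $e^{-\lambda z}W$ is the product of a power of $z$ by a non-zero polynomial of degree at most $2sE+s(s-1)/2-\ord_0f$. This gives \eqref{eqord}.
\end{proof}

\begin{prop}\label{propcert}
Let $f$ be an $E$-function of type $(r,E)$. Put $D=2rE+r^2$ and $T=(4r+1)D$. Then $f(1)=0$ if, and only if, there exist $p_0,\ldots,p_D\in\Qbar[z]$, of degree at most $2D$, such that
\begin{equation}\label{eqcert}
p_0(1)=1,\qquad p_1(1)=\cdots=p_D(1)=0,\qquad
\sum_{j=0}^Dp_j(z)f^{(j)}(z)\equiv0\pmod{z^{T+1}}.
\end{equation}
\end{prop}

\begin{proof}
Assume \eqref{eqcert}. By Lemma \ref{lemtype}$(c)$, the $E$-function $g=\sum_jp_jf^{(j)}$ is of type $(r,E+2D)$. If it were non-zero, \eqref{eqord} would give $\ord_0g\le2r(E+2D)+r^2=T$. Hence $g=0$, and $f(1)=g(1)=0$.

Conversely, assume $f(1)=0$. If $f=0$, take $p_0=1$ and the other $p_j$ equal to $0$. Otherwise, by (B1), we can choose the basis $y_1,\ldots,y_s$ so that the orders $e_i=\ord_1y_i$ satisfy $1\le e_1<\cdots<e_s$. Then $\ord_1W=e_1+\cdots+e_s-s(s-1)/2$, and \eqref{eqord} yields
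$$
e_1+\cdots+e_s\le D.
$$
Put $e_0=0$, and consider the square matrix whose rows are $(y^{(e_0)},\ldots,y^{(e_s)})$ for $y=f,y_1,\ldots,y_s$. Its determinant is zero. Expansion along the first row gives
\begin{equation}\label{eqdet}
\sum_{k=0}^s(-1)^kW_{\js_k}f^{(e_k)}=0,
\end{equation}
where $\js_k$ is $(e_0,\ldots,e_s)$ with $e_k$ omitted. At $z=1$, the matrix defining $W_{\js_0}$ is triangular with non-zero diagonal entries, so $W_{\js_0}(1)\ne0$. For $k\ge1$, the matrix defining $W_{\js_k}$ has the column $(y_i)_i$, so $W_{\js_k}(1)=0$.

Since $|\js_k|\le D$, Lemma \ref{lemW} shows that all exponents occurring in the functions $e^{-\lambda z}W_{\js_k}$ lie in the same class modulo $\Z$ and in the interval $[-sE-D,sE]$, of length at most $2D$. We divide \eqref{eqdet} by $e^{\lambda z}$, by the least power of $z$ that occurs, and by a constant. This gives a solution of \eqref{eqcert} in $\C[z]$. Now \eqref{eqcert} is a linear system, with algebraic coefficients, in the coefficients of the $p_j$. Hence it has a solution in $\Qbar[z]$ too.
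\end{proof}

\begin{prop}\label{propeq}
The solutions $\al\in\Qbar^n$ of an $E$-equation $P(\al,(F_i(\alpha_j))_{i,j})=0$ form a constructible set, which can be computed.
\end{prop}

\begin{proof}
Using Lemma \ref{lemtype}$(a)$, compute a type $(r,E)$ common to all the $F_i$. We may assume $P\ne0$; let $d$ be its degree and $\mu$ the number of its monomials. For $\al\in\Qbar^n$, put
$$
f_{\al}(z)=P\big(\al,(F_i(\alpha_jz))_{i,j}\big).
$$
The equation reads $f_{\al}(1)=0$. By Lemma \ref{lemtype}$(b)$, $f_{\al}$ is an $E$-function of type $(\mu r^d,dE)$ \emph{for every} $\al$. Therefore Proposition \ref{propcert} applies to all the $f_{\al}$ with the same $D$ and $T$.

Each Taylor coefficient of $f_{\al}$ is a computable polynomial in $\al$. Thus $f_{\al}(1)=0$ is equivalent to the solvability of one explicit linear system whose entries are polynomials in $\al$. This is the equality of the ranks of two matrices, which is a Boolean combination of conditions of vanishing of their minors.
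\end{proof}

\section{Elimination of complex quantifiers}\label{secelim}

No property of the $F_i$ is used in this section. With Corollary \ref{corpred} in mind, we fix an arbitrary collection $\calP$ of relations on $\Qbar$, possibly empty. Formulas may contain these relations, applied to algebraic variables. A formula is \emph{bounded} if none of its complex variables is quantified.

Our first lemma replaces complex parameters by algebraic ones.

\begin{lem}\label{lemsep}
Let $\varphi(\ga,\xs)$ be a bounded formula. One can compute finitely many pairs $(\psi_\nu,\theta_\nu)$, where $\psi_\nu(\ga,\be)$ is a formula without complex variables and $\theta_\nu(\xs,\al,\be)$ is a Boolean combination of $E$-equations, such that:
\begin{enumerate}
\item[$(a)$] for every $\xs$ there exist $\nu$ and $\be$ for which $\forall\al\ \theta_\nu(\xs,\al,\be)$ holds;
\item[$(b)$] whenever $\forall\al\ \theta_\nu(\xs,\al,\be)$ holds, $\varphi(\ga,\xs)$ and $\psi_\nu(\ga,\be)$ are equivalent for all $\ga$.
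\end{enumerate}
\end{lem}

\begin{proof}
Number the $E$-equations of $\varphi$ from $1$ to $K$. The $k$-th one can be written
$$
\ell_k(\xs)\cdot v_k(\al_k)=0.
$$
Here $\al_k$ is the tuple of algebraic variables, free or not, which occur in this equation; $v_k$ is a vector of $N_k$ monomials in these variables and in the values of the $F_i$ at them; and $\ell_k$ is a vector of polynomials in $\xs$.

Let $\nu=(\nu_1,\ldots,\nu_K)$ with $0\le\nu_k\le N_k$. Let $\be$ consist of new tuples $\be_{k,1},\ldots,\be_{k,\nu_k}$ of the same length as $\al_k$, for $1\le k\le K$. Denote by $\sigma_k(\al_k,\be)$ the condition
$$
v_k(\al_k)\in\C\,v_k(\be_{k,1})+\cdots+\C\,v_k(\be_{k,\nu_k}).
$$
By means of minors, it is a Boolean combination of $E$-equations without complex variables. We define $\psi_\nu$ by replacing the $k$-th equation of $\varphi$ with $\sigma_k$, for each $k$. We let $\theta_\nu$ be the conjunction over $k$ of the equivalences
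$$
\ell_k(\xs)\cdot v_k(\al_k)=0\iff\sigma_k(\al_k,\be),
$$
written with new names $\al$ for the variables $\al_1,\ldots,\al_K$.

Property $(b)$ is then clear. To prove $(a)$, fix $\xs$. For each $k$, among the vectors $v_k(\al_k)$ annihilated by the linear form $\ell_k(\xs)$, choose a basis $v_k(\be_{k,1}),\ldots,v_k(\be_{k,\nu_k})$ of the space they span. This space contains all these vectors, and it is contained in the kernel of $\ell_k(\xs)$. Hence $\theta_\nu$ holds for all $\al$.
\end{proof}

The second lemma exchanges two quantifiers.

\begin{lem}\label{lemswap}
Let $\theta(y,\al)$ be a Boolean combination of $E$-equations, in which $y$ is one complex variable and other free variables may occur. Let $d$ be the sum of the degrees in $y$ of these equations. Then
$$
\exists y\ \forall\al\ \theta(y,\al)\quad\iff\quad
\forall\al^{(0)}\cdots\forall\al^{(d)}\ \exists y\ \bigwedge_{i=0}^d\theta(y,\al^{(i)}).
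$$
\end{lem}

\begin{proof}
The direct implication is obvious. For the converse, fix the other free variables and put $X_{\al}=\{y\in\C:\theta(y,\al)\}$. For a given $\al$, each equation of $\theta$ either holds identically in $y$, or has no more roots than its degree. So either $X_{\al}$ or its complement has at most $d$ elements.

Assume that the intersection of all the $X_{\al}$ is empty. Since $\Qbar$ is countable and $\C$ is not, these sets are not all cofinite. Thus some $X_{\al^{(0)}}$ has at most $d$ elements. Each of them lies outside some $X_{\al^{(i)}}$, so $d+1$ of the sets already have empty intersection.
\end{proof}

\begin{prop}\label{propelim}
Given a formula, one can compute an equivalent bounded formula.
\end{prop}

\begin{proof}
We remove the complex quantifiers one at a time, starting with the innermost ones. As $\forall$ is the same as $\neg\exists\neg$, it is enough to deal with $\exists y\ \varphi(\ga,y,\xs)$ where $\varphi$ is bounded. Apply Lemma \ref{lemsep} to $\varphi$, with $(y,\xs)$ as complex variables. By $(a)$ and $(b)$, $\varphi$ is equivalent to $\bigvee_\nu\exists\be\,(\psi_\nu\wedge\forall\al\ \theta_\nu)$. Since $y$ does not occur in $\psi_\nu$, the formula $\exists y\ \varphi$ is equivalent to
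$$
\bigvee_\nu\ \exists\be\ \Big(\psi_\nu(\ga,\be)\ \wedge\ \exists y\ \forall\al\ \theta_\nu(y,\xs,\al,\be)\Big).
$$
After an application of Lemma \ref{lemswap}, each quantifier $\exists y$ stands in front of a Boolean combination of $E$-equations. We regard the values of the $F_i$ in these equations as further indeterminates. Then $\exists y$ is removed by the effective elimination of quantifiers in algebraically closed fields \cite{Ta}.
\end{proof}

\section{Completion of the proof of Theorem \ref{thmain}}\label{secend}

\begin{proof}[Proof of Theorem \ref{thmain}]
We take $\calP=\emptyset$. By Proposition \ref{propelim}, we may assume that $\varphi$ is bounded.

In $(i)$ and $(ii)$, $\varphi$ then contains no complex variable. Proposition \ref{propeq} replaces each of its $E$-equations with a Boolean combination of polynomial equations. The result is a formula about the field $\Qbar$ in which the $F_i$ no longer appear. Elimination of its quantifiers proves $(i)$ and $(ii)$.

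For $(iii)$, apply Lemma \ref{lemsep}. By $(ii)$, each $\psi_\nu$ defines a computable constructible set. Let $C$ bound the complexities of these finitely many sets. For every $\xs\in\C^m$, the set defined by $\varphi(\cdot,\xs)$ is also defined by $\psi_\nu(\cdot,\be)$, for some $\nu$ and some algebraic tuple $\be$. It is therefore constructible of complexity at most $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corML}]
The polynomials of degree at most $d$ form a space of finite dimension, so $V$ can be defined by a bounded number of them. We take their coefficients as complex variables. By Theorem \ref{thmain}$(iii)$, the set $\Sigma$ of the statement is constructible, of complexity at most a computable $C_1$ independent of $V$. Thus $\Sigma$ is a union of at most $2^{C_1}$ sets, each of them open in a closed set defined by equations of degree at most $C_1$. By B\'ezout's inequality, the degrees of the components of its Zariski closure $Z$ add up to at most $2^{C_1}C_1^n$.

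The set $\Sigma$ contains all algebraic points of a dense Zariski open subset of $Z$. These points are dense in $Z(\C)$ for the usual topology. Since the $F_i$ are continuous, the equations which define $\Sigma$ hold on $Z(\C)$. Hence $\Sigma=Z(\Qbar)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corpred}]
Let $\calP$ consist of the additional condition. Propositions \ref{propelim} and \ref{propeq} reduce the problem to a statement about the field $\Qbar$ with this condition, and with some algebraic constants.

In the first case, we separate real and imaginary parts and apply Tarski's decision method for real closed fields \cite{Ta}. In the second case, we express the constants in terms of one algebraic number $\omega$. Automorphisms of $\Qbar$ preserve algebraic integers, so $\omega$ may be replaced with an existentially quantified root of its minimal polynomial. We then write algebraic numbers as quotients of algebraic integers. The first-order theory of the ring of all algebraic integers is decidable, by a theorem of van den Dries \cite{vdD}.
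\end{proof}

\section{Algebraic dependence}\label{secdep}

\begin{proof}[Proof of part $(i)$ of Theorem \ref{thdep}]
Fix $\al\in\Qbar^n$. The $\Qbar[z]$-module generated by the functions $F_i(\alpha_jz)$ is free, of rank $N\le np$. We may assume $N\ge1$, since otherwise all expressions take algebraic values. A basis of this module satisfies the assumptions of (B2), which provides a vector $g$ with $g'=Bg$. The coordinates of $g$ lie in $\calK$ and are linearly independent over $\Qbar(z)$. Each $F_i(\alpha_j)$ is a linear form, with algebraic coefficients, in $\xi=g(1)$.

Let $X\subset\C^N$ be the smallest closed subvariety defined over $\Qbar$ which contains $\xi$. It is irreducible. We shall parametrize it by polynomials of bounded degree.

\medskip

Let $\calL$ be the Picard-Vessiot field of the system $y'=By$ over $\C(z)$. It consists of meromorphic functions on the universal cover of $\C^*$. By the linear independence of the $g_k$, the $k$-th coordinate of every solution of this system is annihilated by $L_{g_k}$. By (A) and the uniqueness of Picard-Vessiot extensions, $\calL$ thus embeds in $K_0$ and in $K_\infty$.

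We identify solutions with their values at $1$, so that the differential Galois group $G$ acts on $\C^N$. Let $S$ be the stabilizer of $\xi$; its fixed field is $\C(z,g)$. By Theorem \ref{thSSB}, a relation $P(\xi)=0$ over $\Qbar$ lifts to a relation $Q(z,g)=0$. Applying $\sigma\in G$ and evaluating at $1$, we get $P(\sigma\xi)=0$. Hence $G\xi\subset X$. Theorem \ref{thSSB} also gives $\dim X=\dim G-\dim S$. Therefore $X$ is the closure of $G^0\xi$, where $G^0$ is the identity component of $G$.

Let $H$ be the subgroup generated by the unipotent elements of $G$. It is closed, connected and normal. The group $G^0/H$ has no non-trivial unipotent element, so it is a torus. We claim that
\begin{equation}\label{eqHS}
G^0=H\cdot(S\cap G^0).
\end{equation}
Otherwise, some non-trivial character of $G^0$ is trivial on $S\cap G^0$. The fixed field of its kernel is a Picard-Vessiot extension of $\calL^{G^0}$ with group $\C^*$. It is thus generated by a transcendental element $u$ such that $u'/u\in\calL^{G^0}$. The field $\calL^{G^0}$ is a finite extension of $\C(z)$, unramified outside $0$ and $\infty$, so it is of the form $\C(z^{1/q})$. By Lemma \ref{lemexp}, $u$ is the product of an algebraic function by $e^{\lambda z}$, with $\lambda\in\Qbar$. We have $\lambda\neq0$ because $u$ is transcendental.

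Now $u$ is fixed by a subgroup of finite index in $S$. Hence $e^{\lambda z}$ is algebraic over $\C(z,g)$, say of degree $k$. Its norm is a non-zero solution of $y'=k\lambda y$, so $e^{k\lambda z}=P(z,g)/Q(z,g)$ for some complex polynomials $P$ and $Q$. Decomposing their coefficients on a basis of $\C$ over $\Qbar$, we may assume that these coefficients are algebraic. Thus $e^{k\lambda z}\in\calK$. Since $\calK$ is stable under $z\mapsto z/(k\lambda)$, we obtain $e^z\in\calK$. This contradiction proves \eqref{eqHS}.

\medskip

By \eqref{eqHS}, $X$ is the closure of $H\xi$. The group $H$ is generated by one-parameter subgroups $t\mapsto\exp(tU)$ with $U$ nilpotent. Start with $X_0=\{\xi\}$. As long as $X_k\ne X$, one of these subgroups, say $\exp(tU_{k+1})$, does not preserve $X_k$; we let $X_{k+1}$ be the closure of $\exp(\C U_{k+1})X_k$. The $X_k$ are irreducible and their dimensions increase. Therefore, for some $k\le N$, $X$ is the closure of the image of
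$$
(t_1,\ldots,t_k)\longmapsto\exp(t_kU_k)\cdots\exp(t_1U_1)\,\xi.
$$
This is a polynomial map of degree at most $N^2$.

The expressions $R_1,\ldots,R_m$ define a rational map on $X$, over $\Qbar$, which is regular at $\xi$. Let $X'\subset\C^m$ be the closure of its image. It is the smallest closed subvariety defined over $\Qbar$ which contains the tuple of their values. If these values are algebraically dependent, then $\dim X'\le m-1$. On the other hand, $X'$ is the closure of the image of a rational map on $\C^k$ whose numerators and common denominator have degree at most $\delta=mdn^2p^2$. Restricting this map to a general affine subspace of dimension $\dim X'$ and using B\'ezout's inequality, we obtain $\deg X'\le\delta^{m-1}$. Hence $X'$ lies in a hypersurface of degree at most $\delta^{m-1}$, which can be chosen over $\Qbar$.

This proves the bound. It follows that $\Dep(R_1,\ldots,R_m)$ is equivalent to an explicit $E$-formula, in which the coefficients of the relation are existentially quantified algebraic variables. So Theorem \ref{thmain} applies.
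\end{proof}

\begin{proof}[Proof of part $(ii)$ of Theorem \ref{thdep}]
Write $e^z=U(z)/V(z)$, where $U$ and $V\ne0$ are polynomials over $\Qbar$ in $z$ and in finitely many functions $F_i(\gamma z)$. With auxiliary variables for the arguments $\gamma\alpha$, the quotient $R(\alpha)=U(\alpha)/V(\alpha)$ is an expression. By (B1), it is defined and equal to $e^\alpha$ for all but finitely many $\alpha\in\Qbar$.

By the Lindemann-Weierstrass theorem, for $\alpha,\beta\in\Qbar$ with $\alpha\ne0$, the numbers $e^\alpha$ and $e^{\alpha\beta}$ are algebraically dependent exactly when $\beta\in\Q$. Hence the formula
$$
\beta=0\ \ \vee\ \ \exists\alpha\ \big(\alpha\ne0\ \wedge\ \Dep(R(\alpha),R(\alpha\beta))\big)
$$
defines $\Q$. The first-order theory of the field $\Q$ is undecidable, by a theorem of J.~Robinson~\cite{Ro}.
\end{proof}

\section{Complex conjugation}\label{secconj}

\begin{proof}[Proof of Theorem \ref{thconj}]
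Write $F=F_1$. With complex conjugation, formulas can express that a number is real, the order of $\R$, and the modulus. They can therefore express limits. The graph of $F$ on $\C$ is the closure of its graph on $\Qbar$, so $F$ and $F'$ are definable on the whole of $\C$.

Since $F$ is a transcendental entire function, Wiman-Valiron theory \cite{Ha} provides sequences $(z_k)$ and $(h_k)$ such that $F(z_k+h_ku)/F(z_k)$ tends to $e^u$, uniformly on compact sets. One takes for $z_k$ points of maximum modulus on suitable large circles, and for $h_k$ the quotient of $z_k$ by the central index.

We claim that $y=e^w$ is equivalent to the following condition: for every $\varepsilon>0$ there exist $z,h\in\C$, with $F(z)\ne0$, such that the function $G(u)=F(z+hu)/F(z)$ satisfies
$$
|G(w)-y|\le\varepsilon\qquad\mbox{and}\qquad|G'(u)-G(u)|\le\varepsilon\ \mbox{ whenever }|u|\le|w|.
$$
The above sequences show that the condition is necessary. Conversely, since $G(0)=1$, integration of $(G(u)e^{-u})'$ gives $|G(w)e^{-w}-1|\le\varepsilon|w|e^{|w|}$, and we let $\varepsilon$ tend to $0$.

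Thus the complex exponential is definable. So is $\Z$, which is the set of $x\in\C$ such that $e^w=1$ implies $e^{xw}=1$ for all $w$. The theorem follows from the undecidability of arithmetic.
\end{proof}

\section{Examples}\label{secex}

Our first example illustrates Propositions \ref{propcert} and \ref{propeq}. Consider the equation
$$
J_0(\alpha)+J_2(\alpha)-\beta J_1(\alpha)=0.
$$
It fails for $\alpha=0$. For $\alpha\ne0$, the function attached to it in \S\ref{seccert} is
$$
f(z)=\Big(\frac2{\alpha z}-\beta\Big)J_1(\alpha z).
$$
If $\alpha\beta\ne2$, the point $1$ is not a singularity of $L_f$, so $f(1)\ne0$ by (B1). If $\alpha\beta=2$, Bessel's equation gives
$$
z^2(z-1)^2f''+z(z-1)(z-3)f'+\big(z+1+(\alpha^2z^2-1)(z-1)^2\big)f=0.
$$
After division by $2$, this is a solution of \eqref{eqcert}. The set of algebraic solutions of the equation is the hyperbola $\alpha\beta=2$.

\bigskip

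Complex parameters give access to functions that are not $E$-functions. The Airy function can be written
$$
\operatorname{Ai}(\alpha)=c_1F_1(\beta)+c_2\,\alpha F_2(\beta)\qquad\mbox{with }\beta^2=\alpha^3,
$$
where $F_1(z)={}_0F_1(;2/3;z^2/9)$ and $F_2(z)={}_0F_1(;4/3;z^2/9)$ are $E$-functions, and $c_1,c_2$ involve values of the Gamma function. Let $P$ be any complex polynomial of degree at most $d$. We take $c_1$, $c_2$ and the coefficients of $P$ as complex variables. Theorem \ref{thmain}$(iii)$ and the proof of Corollary \ref{corML} show that the algebraic solutions of
$$
P\big(\alpha_1,\ldots,\alpha_n,\operatorname{Ai}(\alpha_1),\ldots,\operatorname{Ai}(\alpha_n)\big)=0
$$
are the algebraic points of an algebraic set on which the equation holds identically. Its degree is effectively bounded in terms of $n$ and $d$. No arithmetic information on $c_1$ and $c_2$ is needed. The same applies to the error function.

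\bigskip

We turn to Theorem \ref{thdep}. Assume that the identity component of the differential Galois group of $Y'=AY$ is semisimple. For a finite direct sum of rescaled systems, the identity component of the Galois group is a subgroup of a product of semisimple groups, and it maps onto each factor. Its radical is therefore trivial, and it has no non-trivial character. Hence $e^z\notin\calK$, and part $(i)$ applies. This covers $\tra(J_0,J_0')$, with group $SL_2$. It also covers the system of order $3$ attached to ${}_1F_2(1/2;1/3,2/3;z^2)$, whose group is $SO_3$ and which is the second example of \cite{FR}.

On the other hand, let $F(z)=e^zJ_0(z)$. Then $F(z/2)/F(-z/2)=e^z$, so part $(ii)$ applies to $\tra(F,F')$. Thus first-order statements involving algebraic dependence are decidable for $J_0(z)$ and its derivative, but undecidable for $e^zJ_0(z)$ and its derivative.

\begin{thebibliography}{99}

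\bibitem{AF} B. Adamczewski, C. Faverjon, Relations alg\'ebriques entre valeurs de $E$-fonctions ou de $M$-fonctions, \emph{C. R. Math. Acad. Sci. Paris} \textbf{362} (2024).

\bibitem{AF2} B. Adamczewski, C. Faverjon, The Siegel-Shidlovskii method revisited, preprint arXiv:2611.02907 (2026).

\bibitem{AR} B. Adamczewski, T. Rivoal, Exceptional values of $E$-functions at algebraic points, \emph{Bull. Lond. Math. Soc.} \textbf{50} (2018), 697--708.

\bibitem{An} Y. Andr\'e, S\'eries Gevrey de type arithm\'etique I. Th\'eor\`emes de puret\'e et de dualit\'e, \emph{Ann. of Math.} \textbf{151} (2000), 705--740.

\bibitem{BB} D. Bertrand, F. Beukers, \'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{18} (1985), 181--192.

\bibitem{Be} F. Beukers, A refined version of the Siegel-Shidlovskii theorem, \emph{Ann. of Math.} \textbf{163} (2006), 369--379.

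\bibitem{BRS} A. Bostan, T. Rivoal, B. Salvy, Minimization of differential equations and algebraic values of $E$-functions, \emph{Math. Comp.} \textbf{93} (2024), 1427--1472.

\bibitem{CZ} E. Casanovas, M. Ziegler, Stable theories with a new predicate, \emph{J. Symbolic Logic} \textbf{66} (2001), 1127--1140.

\bibitem{De} \'E. Delaygue, A Lindemann-Weierstrass theorem for $E$-functions, \emph{J. reine angew. Math.} (2025), arXiv:2210.12046.

\bibitem{vdD} L. van den Dries, Elimination theory for the ring of algebraic integers, \emph{J. reine angew. Math.} \textbf{388} (1988), 189--205.

\bibitem{DG} L. van den Dries, A. G\"unayd\i n, Mann pairs, \emph{Trans. Amer. Math. Soc.} \textbf{362} (2010), 2393--2414.

\bibitem{FR} S. Fischler, T. Rivoal, Effective algebraic independence of values of $E$-functions, \emph{Math. Z.} \textbf{305} (2023).

\bibitem{Ha} W. K. Hayman, The local growth of power series: a survey of the Wiman-Valiron method, \emph{Canad. Math. Bull.} \textbf{17} (1974), 317--358.

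\bibitem{Hr} E. Hrushovski, Computing the Galois group of a linear differential equation, \emph{Banach Center Publ.} \textbf{58} (2002), 97--138.

\bibitem{PS} M. van der Put, M. F. Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss. \textbf{328}, Springer, 2003.

\bibitem{Ro} J. Robinson, Definability and decision problems in arithmetic, \emph{J. Symbolic Logic} \textbf{14} (1949), 98--114.

\bibitem{Sh} A. B. Shidlovskii, \emph{Transcendental numbers}, de Gruyter Studies in Math. \textbf{12}, 1989.

\bibitem{Ta} A. Tarski, \emph{A decision method for elementary algebra and geometry}, 2nd ed., University of California Press, 1951.

\end{thebibliography}

\noindent Keywords: $E$-functions, Algebraic independence, Decidability, Quantifier elimination.

\medskip

\noindent MSC 2020: 11J91, 11U05, 03B25, 03C10, 12H05.

\end{document}
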